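# Acquisition and Persistence of the Ring State in Finite, Heterogeneous, Delay-Coupled Swarms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-propelled agents with delayed mutual attraction can sort themselves onto concentric circles whose radii reveal how well each agent accelerates. For heterogeneous swarms, the conditions for this have been known only from a mean-field closure and from simulation. We derive the exact dispersion relation of this ring state and prove that it governs the nonlinear dynamics of $N$ agents. In the stable range, a randomly initialized swarm acquires the ring in a time independent of $N$, and every agent holds its radius to within $O(\sqrt{\log N/N})$ up to time $N^{1-\epsilon}$. In the unstable range, the ring breaks up in time $O(\log N)$. We also find the size of the fluctuations, give an explicit safe delay, and show that the mean-field design rule can fail.

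## I. Introduction

Large groups of simple agents, from fish to mobile robots, organize into coherent motions without central control. In engineered swarms these motions are useful only if they survive communication delay, differences between agents, and finite population size.

Szwaykowska, Heckman, Mier-y-Teran-Romero and Schwartz [1] proposed using one such motion as a diagnostic. When the virtual leader of a delay-coupled swarm stops, the agents settle into a ring state in which weaker agents trace larger circles. They obtained the radii for infinitely many agents, selected parameters below the first Hopf curve of a mean-field equation, and studied finite swarms numerically. That equation neglects motion relative to the center of mass, as do the related analyses in [2]–[4].

More is known for identical agents. Hindes et al. [5] found the exact linear stability condition for a large ring with delay and showed that the mean-field closure is inaccurate. Kolon, Medynets and Popovici [6] proved nonlinear stability of finite rings without delay. Neither work covers a distribution of acceleration factors, for which the agents have different frequencies and the ring is not a periodic orbit.

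A heterogeneous ring instead resembles the incoherent state of the Kuramoto model. In the continuum limit, that state is stable by Landau damping under a Penrose-type condition [7], [8]. Its finite-size fluctuations were computed formally in [9], [10]. For Vlasov particle systems, stability over times that are a small power of $N$, and instability in time $O(\log N)$, appear in [11], [12].

In this work we treat the full finite swarm, with delay and heterogeneity, with or without a leader. We identify the stability threshold and prove that it is sharp apart from marginal cases. The main step is a bound, uniform in $N$ and valid up to time $N^{1-\epsilon}$, on the sensitivity of the swarm to its initial phases. Concentration of measure then controls the center of mass.

## II. Problem Statement

We identify the plane with $\mathbb C$ and park the leader at the origin. The model of [1], with the attractive leader term used in its analysis, is

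$$\ddot r_j=\kappa_j\Big[(1-|\dot r_j|^2)\dot r_j-\frac aN\sum_{k\ne j}\big(r_j(t)-r_k(t-\tau)\big)-a_Lr_j\Big],\tag{1}$$

where $a,\tau>0$ and $a_L\ge0$. Write $b=a+a_L$, $v_j=\dot r_j$, $R=N^{-1}\sum_jr_j$ and $V=\dot R$. By the method of steps and the energy bound from the cubic friction, solutions are global and differentiable in their initial data.

The initial histories are $r_j(t)=e^{i\phi_j}\xi_j(t)$ for $-\tau\le t\le0$. We assume the following throughout.

- The pairs $(\kappa_j,\xi_j)$ are independent and identically distributed. The $\phi_j$ are independent, uniform on the circle, and independent of these pairs.
- The factor $\kappa_j$ has a bounded density supported in $[\kappa_-,\kappa_+]$, with $\kappa_->0$.
- The $\xi_j$ are uniformly bounded in $C^2$, and the angular momenta $\operatorname{Im}(\overline{\xi_j(0)}\dot\xi_j(0))$ are bounded away from zero.

Thus the agents need not start near a ring, and they may circulate in both directions. Put $\omega_j=\pm\sqrt{b\kappa_j}$, with the sign of the initial angular momentum. This frequency has a bounded density, and $\omega$ denotes a generic copy.

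## III. Diagnostic Mode

### A. Response of one agent

With $R=0$ and $N=\infty$, each agent obeys

$$\ddot r=\kappa(1-|\dot r|^2)\dot r-\omega^2r.\tag{2}$$

The angular momentum $\ell=\operatorname{Im}(\bar r\dot r)$ satisfies $\dot\ell=\kappa(1-|\dot r|^2)\ell$. The Lyapunov function of [6] is

$$L=\tfrac12(|\dot r|^2+\omega^2|r|^2)-\log|\ell|,\qquad \dot L=-\kappa(1-|\dot r|^2)^2.$$

By LaSalle's principle, every orbit with $\omega\ell>0$ approaches the circle $r=|\omega|^{-1}e^{i\theta}$, $\theta=\omega t+\phi$.

Add a small force $\kappa f(t)$. The displacement $x$ from the circular motion satisfies, to first order,

$$\ddot x+\kappa\dot x+\omega^2x-\kappa e^{2i\theta}\dot{\bar x}=\kappa f.$$

Set $\tilde x=e^{2i\theta}\bar x$, $\tilde\lambda=\lambda-2i\omega$ and $p(\lambda)=\lambda^2+\kappa\lambda+\omega^2$. Laplace transformation gives

$$p(\lambda)\hat x-\kappa\tilde\lambda\hat{\tilde x}=\kappa\hat f,\qquad p(\tilde\lambda)\hat{\tilde x}-\kappa\lambda\hat x=\kappa\,\widehat{e^{2i\theta}\bar f}.$$

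With $z=\lambda-i\omega$, the determinant is $zP(z)$, where

$$P(z)=z^3+2\kappa z^2+4\omega^2z+4\kappa\omega^2.$$

By the Routh–Hurwitz test, $P$ is stable, so the circle is a hyperbolic limit cycle. The response is

$$x(t)=\int_0^t\big[k_\omega(t-s)f(s)+e^{2i\theta(s)}\tilde k_\omega(t-s)\overline{f(s)}\big]ds.\tag{3}$$

Each kernel is a multiple of $e^{i\omega t}$ plus an exponentially decaying term. The transform of $k_\omega$ is

$$\chi_\omega(\lambda)=\frac{\kappa p(\tilde\lambda)}{zP(z)}=\frac1{b+\lambda^2/\kappa+\lambda h_\omega},\qquad h_\omega=\Big(1+\frac{\kappa\tilde\lambda}{\tilde\lambda^2+\omega^2}\Big)^{-1}.\tag{4}$$

### B. Stability of the ring

The term containing $e^{2i\theta}$ vanishes on averaging over phases. Taking $f=aR(t-\tau)$ therefore leads to the dispersion function

$$D(\lambda)=1-ae^{-\lambda\tau}\chi(\lambda),\qquad \chi=\mathbb E\chi_\omega.$$

Without a leader, translation invariance forces $D(0)=0$. To remove this zero, let $\mu=1$ if $a_L=0$ and $\mu=0$ otherwise, and set $\Delta=(1+\mu/\lambda)D$. Our stability condition is

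$$\inf_{\operatorname{Re}\lambda>0}|\Delta(\lambda)|>0.\tag{S}$$

**Proposition 1.** *Let $\nu_*>\sqrt{b\kappa_+}$ solve $(\nu^2/\kappa_+-b)^2=a^2+a\nu$. If $\tau<\pi/\nu_*$, then (S) holds for every admissible distribution of agents.*

*Proof.* Write $\lambda=\sigma+i\nu$ with $\sigma>0$, and fix $\nu_1\in(\nu_*,\pi/\tau)$. Since $\tilde\lambda/(\tilde\lambda^2+\omega^2)$ has positive real part, $|h_\omega-\frac12|<\frac12$.

Suppose first that $|\nu|\ge\nu_1$. The number $\zeta=\lambda/\kappa+b/\lambda$ has positive real part, and $|\operatorname{Im}\zeta|\ge x:=|\nu|/\kappa_+-b/|\nu|$. Hence

$$|\chi_\omega|^{-1}=|\lambda||\zeta+h_\omega|\ge|\nu|\Big(\sqrt{x^2+\tfrac14}-\tfrac12\Big).$$

The right side increases with $|\nu|\ge\sqrt{b\kappa_+}$ and equals $a$ at $\nu_*$. So $a|\chi|$ is bounded by a constant less than one.

Now suppose $|\nu|\le\nu_1$. The map $Z\mapsto(b+\lambda Z)^{-1}$ sends the right half-plane onto an open disc containing every $\chi_\omega(\lambda)$. By convexity, $\chi=(b+\lambda Z)^{-1}$ for some $Z$ with $\operatorname{Re}Z>0$. Therefore

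$$\frac1D=1+\frac{ae^{-\lambda\tau}}{\lambda(Z+B)},\qquad B=\frac{a_L}\lambda+a\int_0^\tau e^{-\lambda s}ds.$$

Integration by parts gives $\operatorname{Re}B\ge ae^{-\sigma\tau}\sin(\nu\tau)/\nu$, so $|1/D|\le1+C/|\lambda|$. This proves (S) when $a_L=0$. When $a_L>0$, use also that $D$ is analytic near zero, with $D(0)=a_L/b$. ∎

The proposition covers both heterogeneous parameter sets of [1], which have $\tau=\kappa_+=1$. For $(a,a_L)=(0.1,0.06)$ we have $\nu_*<1$. For $(a,a_L)=(1,0)$ we have $\nu_*=(1+\sqrt5)/2$.

**Proposition 2.** *Fix $b$. Let $\kappa$ be uniform on $[\kappa_-,\kappa_+]$ and independent of the direction of rotation, and put $\omega_+=\sqrt{b\kappa_+}$. There are parameters $(a,\tau)\to(0,\pi/\omega_+)$, with $a_L=b-a$, at which $D$ has a zero in the open right half-plane.*

*Proof.* By reflection, assume that $\omega>0$ with positive probability, and let $g$ be the density of $\omega$. The residue of (4) at $i\omega$ is $-i\omega/(4b)$. Thus

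$$\chi(\sigma+i\omega_+)=-\int\frac{\omega g(\omega)}{4b}\,\frac{\omega_+-\omega+i\sigma}{\sigma^2+(\omega_+-\omega)^2}\,d\omega+O(1).$$

As $\sigma\downarrow0$, the real part tends to $-\infty$ and the imaginary part stays bounded. Choose $\tau=\arg\chi/\omega_+\to\pi/\omega_+$ and $a=e^{\sigma\tau}/|\chi|\to0$. Then $D(\sigma+i\omega_+)=0$. ∎

The delay bound of Proposition 1 is therefore sharp as $a\to0$.

For comparison, the closure in [1] has the characteristic equation $\lambda^2-\bar\kappa\lambda+\bar\kappa(b-ae^{-\lambda\tau})=0$. A root $i\nu\ne0$ requires $\nu=a\sin\nu\tau$, so all its Hopf curves lie in $a\tau>1$. The unstable parameters of Proposition 2 lie below all of them. By Theorem 3 below, staying under the first Hopf curve does not ensure a stable ring.

## IV. Finite $N$ Effects

We now state the results for the nonlinear system (1).

**Theorem 1 (acquisition and persistence).** *Assume (S), and fix $\epsilon\in(0,1)$ and $n>0$. There are $c,C>0$ such that, for all large $N$, the following bounds hold with probability at least $1-N^{-n}$, simultaneously for all $j$ and all $0\le t\le N^{1-\epsilon}$:*

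$$|V(t)|\le C\sqrt{\frac{\log N}N},$$

$$\Big||r_j(t)-R(t)|-\frac1{\sqrt{b\kappa_j}}\Big|+\big||v_j(t)|-1\big|\le C\Big(e^{-ct}+\sqrt{\frac{\log N}N}\Big).$$

*Moreover, $r_j-R$ stays within $C(e^{-ct}+N^{-\epsilon/5})$ of a uniform circular motion of frequency $\omega_j$. If $a_L>0$, then also $|R(t)|\le C\sqrt{\log N/N}$.*

The time needed to reach any fixed tolerance is thus bounded independently of $N$, as observed numerically in [1]. After time $O(\log N)$, a single snapshot gives every $\kappa_j$ as $1/(b|r_j-R|^2)$, with error $O(\sqrt{\log N/N})$.

**Theorem 2 (fluctuations).** *Assume (S), and let $T=N^{1-\epsilon}$. Then, in probability,*

$$\frac NT\int_0^T|V(t)|^2dt\longrightarrow\mathbb E\,|D(i\omega)|^{-2}\in(0,\infty).$$

Here $D(i\omega)$ is the boundary value from the right half-plane. The formula is the swarm analogue of those in [9], [10]. It shows that the bound on $V$ is optimal up to the logarithm.

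**Theorem 3 (breakup).** *Suppose $D$ has zeros in the open right half-plane, with largest real part $\sigma$. Start the agents exactly on the ring, $\xi_j(t)=|\omega_j|^{-1}e^{i\omega_jt}$. For every $p_0<1$ there is $c>0$ such that, for all large $N$, with probability at least $p_0$,*

$$\max_{0\le t\le(\log N)/(2\sigma)}|V(t)|\ge c.$$

### A. Phase and amplitude variables

Put $u(t)=V(t-\tau)$, $q_j=r_j-\frac abR(t-\tau)$ and $Q=N^{-1}\sum_jq_j$. Then (1) is the first-order form of (2) for $(q_j,v_j)$, with the added input

$$w_j=\Big(-\frac abu,\ \frac{a\kappa_j}N\int_{t-\tau}^tv_j\,ds\Big)\in\mathbb C^2.$$

The loop is closed by the exact identity

$$\frac1N\sum_j(v_j+\mu q_j)=V+\mu\int_{t-\tau}^tV\,ds.\tag{5}$$

Let $y\in\mathbb R^3$ be the deviation of $(|q|,v\bar q/|q|)$ from its value on the circle. Without input, $y$ obeys an autonomous equation with a hyperbolic sink at zero, and $\arg q$ advances at rate $\omega+O(|y|)$. Adding to $\arg q$ the integral of this $O(|y|)$ term along the forward orbit gives the asymptotic phase $\theta$ [13]. It is smooth, because the flow and its derivatives converge exponentially on compact subsets of the basin.

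In these coordinates,

$$\dot\theta_j=\omega_j+\mathcal A_j(y_j)[e^{-i\theta_j}w_j],\qquad \dot y_j=F_j(y_j)+\mathcal B_j(y_j)[e^{-i\theta_j}w_j].\tag{6}$$

The maps $\mathcal A_j(y)$ and $\mathcal B_j(y)$ are real-linear, and $A_j=F_j'(0)$ has characteristic polynomial $P$. All coefficients are smooth, with bounds on compact sets that are uniform in $j$.

Define $\alpha_j\in\mathbb C$ and $\beta_j\in\mathbb C^3$ by

$$\mathcal A_j(0)[(-\tfrac abz,0)]=\operatorname{Re}(\alpha_jz),\qquad \mathcal B_j(0)[(-\tfrac abz,0)]=\operatorname{Re}(\beta_jz).$$

The quantity $e^{-i\theta_j}(v_j+\mu q_j)$ is a function of $y_j$. Denote its value and gradient at zero by $\rho_j$ and $\nabla\rho_j$. Then $|\rho_j|=|1+\mu/(i\omega_j)|$.

Shifting each uniform phase $\phi_j$, we may assume that $(\xi_j(0),\dot\xi_j(0))$ has asymptotic phase zero. We write $\theta_j=\omega_jt+\phi_j+\psi_j$.

For agents on their circles, the linear response of the left side of (5) to $u$ is

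$$K_N*u+\int_0^t[H(t+s)+G(t,s)]\,\overline{u(s)}\,ds,\tag{7}$$

where

$$K_N(t)=\frac1{2N}\sum_je^{i\omega_jt}\big(i\rho_j\alpha_j+\nabla\rho_j\cdot e^{A_jt}\beta_j\big),$$

$$H(t)=\frac i{2N}\sum_j\rho_j\bar\alpha_je^{2i\phi_j+i\omega_jt},$$

$$G(t,s)=\frac1{2N}\sum_je^{2i\phi_j+i\omega_j(t+s)}\,\nabla\rho_j\cdot e^{A_j(t-s)}\bar\beta_j.$$

Let $K=\mathbb EK_N$. Since $\omega$ has a bounded density, $K\in L^2(0,\infty)$. The input $u$ is equivalent to the force $f=a\int_0^tu$ in (3), so $\hat K=a\chi+\mu(a\chi-1)/\lambda$. Consequently

$$1+\mu\frac{1-e^{-\lambda\tau}}\lambda-e^{-\lambda\tau}\hat K=\Delta.$$

Let $\mathcal D$ be the causal convolution operator with symbol $\Delta$. By (S) and the Paley–Wiener theorem, $\mathcal D^{-1}$ is bounded on $L^2(0,S)$ uniformly in $S$. For any continuous $W$ on $[-\tau,S]$, it follows that

$$W+\mu\int_{t-\tau}^tW-K*W(\cdot-\tau)=f\quad\Longrightarrow\quad\|W-\mathcal D^{-1}f\|_2\le C\sup_{[-\tau,0]}|W|.\tag{8}$$

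### B. Oscillatory sums

Set

$$T=N^{1-\epsilon},\qquad\gamma=\tfrac12+\tfrac\epsilon4,\qquad\eta=M\sqrt{\log N/N},\qquad\delta=\eta T^\gamma,$$

where $M\ge1$ will be chosen last. Then $\eta\sqrt T\le\delta\le M\sqrt{\log N}\,N^{-\epsilon/4}$. Until $M$ is chosen, the constants $c,C$ do not depend on it, and $N$ is large depending on $M$.

Write $\langle z\rangle^2=N^{-1}\sum_j|z_j|^2$. For functions on $[0,S]$ with $S\le T$, put

$$[g]=\sup_{s\ne t}\frac{|g(t)-g(s)|}{(|t-s|/T)^\gamma},\qquad\|g\|_\gamma=\sup|g|+[g].$$

With probability at least $1-\frac12N^{-n}$, the frequencies have two properties:

- **(E1)** Every interval of length $1/T$ contains at most $CN/T$ of the $\omega_j$.
- **(E2)** $\sup_\nu\big|\int_0^T(K_N-K)e^{-i\nu t}dt\big|\le C\delta$.

Property (E1) follows from Chernoff's bound, since $N/T=N^\epsilon$. In (E2), each summand is at most $C(1+\min\{T,|\nu-\omega_j|^{-1}\})$, so its variance is at most $CT$. Apply Bernstein's inequality on a mesh of spacing $N^{-3}$ in $[-N,N]$. For $|\nu|>N$, integration by parts gives the bound $C/N$.

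The first part of the next lemma is a large sieve inequality [14] with slowly varying weights. The second is the dyadic argument of Rademacher and Menshov.

**Lemma 1.** *(i) Under (E1),*

$$\Big\|\frac1N\sum_jc_jg_j(t)e^{\pm i\omega_jt}\Big\|_2\le C\langle c\rangle\max_j\|g_j\|_\gamma,\qquad\Big\langle\int_0^Sg_je^{\pm i\omega_jt}f\,dt\Big\rangle\le C\|f\|_2\max_j\|g_j\|_\gamma.$$

*(ii) If a bounded kernel $k(t,s)$ defines an operator of norm $B$ on $L^2(0,S)$, then its restriction to $s<t$ has norm at most $CB\log N+\sup|k|/N$.*

*Proof.* (i) Majorize the indicator of an interval $J$ of length at most $T$ by a Fejér kernel whose Fourier transform is $O(T)$ and is supported in $[-1/T,1/T]$. Then

$$\int_J\Big|\sum_jc_je^{i\omega_jt}\Big|^2dt\le CT\sum_{|\omega_j-\omega_k|\le1/T}|c_jc_k|\le CN\sum_j|c_j|^2.$$

Now expand $g_j=\sum_{l\ge0}g_{j,l}$, where $g_{j,l}$ is constant on each of the $2^l$ dyadic subintervals and is bounded by $C2^{-l\gamma}\|g_j\|_\gamma$. Level $l$ contributes a factor $C2^{l(1/2-\gamma)}$, which is summable. The second inequality is dual to the first.

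(ii) Split the triangle $s<t$ dyadically until the remaining diagonal blocks have side at most $1/N$. This takes $O(\log N)$ levels. The squares at any one level have disjoint row ranges and disjoint column ranges, so each level has norm at most $B$. ∎

### C. Sensitivity to the initial phases

Fix the pairs $(\kappa_j,\xi_j)$ so that (E1) and (E2) hold. For $S\le T$, we call the following functions of $\phi=(\phi_1,\dots,\phi_N)$ *observables*:

1. $R(t)$ for $-\tau\le t\le0$, $V(t)$ for $-\tau\le t\le S$, and $Q(t)$ for $0\le t\le S$.
2. $(1+t-s)^{-1/2}\int_s^tu(t')e^{-i\omega_jt'}dt'$ for $0\le s\le t\le S$ and each $j$.
3. $G(t,s)$ for $0\le s\le t\le T$, and $T^{-1/2}\int_0^{2T}H(t)e^{-i\nu t}dt$ for $\nu\in\mathbb R$.

Let $\Phi(S)$ be the supremum of their moduli, and put $\Theta(t)=e^{-ct}+\eta$.

**Lemma 2.** *Suppose $\Phi(S)\le4\eta$. Then, on $[0,S]$,*

$$|y_j|\le C\Theta,\qquad\|\psi_j\|_\gamma+\|m_j^{\pm1}-1\|_\gamma\le C\delta,$$

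*where $m_j(t)=\exp\int_0^t\operatorname{Re}(-i\alpha_je^{-i\theta_j}u)\,ds$. Furthermore, the operator*

$$\mathcal Lf(t)=\frac1N\sum_je^{i\theta_j(t)}\int_0^t\Big[i\rho_j\frac{m_j(t)}{m_j(s)}\operatorname{Re}(\alpha_je^{-i\theta_j(s)}f(s))+\nabla\rho_j\cdot e^{A_j(t-s)}\operatorname{Re}(\beta_je^{-i\theta_j(s)}f(s))\Big]ds$$

*satisfies*

$$\|\mathcal Lf-K*f\|_2\le C\delta\log N\,\|f\|_2.\tag{9}$$

*The same bound holds with $e^{-i\psi_j}$ in place of $m_j$.*

*Proof.* The initial states lie in a fixed compact subset of the basin, and $w_j=O(\eta)$ while the states remain bounded. Unforced orbits from that set enter any given neighborhood of $y=0$ by a common time. Continuous dependence up to that time, followed by a quadratic Lyapunov function, gives $|y_j|\le C\Theta$. Hence

$$\dot\psi_j=\operatorname{Re}(\alpha_je^{-i\theta_j}u)+e_j,\qquad|e_j|\le C\eta\Theta,\qquad|\psi_j(0)|\le C\eta.\tag{10}$$

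Let $J_j(t)=\int_0^tue^{-i\omega_js}ds$. The first two groups of observables give

$$|J_j(t)-J_j(s)|\le4\eta\min\{|t-s|,(1+|t-s|)^{1/2}\}\le C\eta|t-s|^\gamma.$$

Thus $[J_j]\le C\delta$. Also $[\int e_j]\le C\delta$, because $\int_s^t\Theta\le C|t-s|^\gamma$.

Since $\gamma>1/2$, Young's inequality [15] gives $[\int g\,dJ]\le C\|g\|_\gamma[J]$. Taking $g=e^{-i\psi_j}$ in (10), we find $[\psi_j]\le C\delta(1+[\psi_j])$. The seminorm is finite, so $[\psi_j]\le C\delta$. The same inequality bounds $[\log m_j]$.

Now set $\psi_j=0$ and $m_j=1$ in $\mathcal L$. In the decaying term, this changes the kernel by at most $C\delta e^{-c(t-s)}$. In the other term, before restriction to $s<t$, it changes the operator by $O(\delta)$, by the two inequalities of Lemma 1(i). After restriction the change is $O(\delta\log N)$, by Lemma 1(ii).

What remains is (7). By (E2), convolution with $K_N-K$ has norm $O(\delta)$. By Plancherel's theorem, the kernel $H(t+s)$ has norm at most $4\eta\sqrt T$, so its restriction has norm $O(\delta\log N)$. Finally, $|G|\le\min\{4\eta,Ce^{-c(t-s)}\}$, which gives norm $O(\eta\log N)$.

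These estimates use only $\|m_j^{\pm1}-1\|_\gamma\le C\delta$, so they apply also to $e^{-i\psi_j}$. ∎

**Lemma 3.** *If (S) holds and $\Phi(S)\le4\eta$, then every observable $f$ satisfies $|\nabla_\phi f|\le C/\sqrt N$.*

*Proof.* Let primes denote differentiation along a direction $\phi'\in\mathbb R^N$. Put

$$d=\langle\phi'\rangle,\qquad x_j=|\theta_j'|+|y_j'|,\qquad X=\sup_{[0,S]}\langle x\rangle,\qquad U=\|u'\|_2.$$

The history and the initial state have derivatives of mean-square size $O(d)$. By Gronwall's inequality, for every fixed $t_0$,

$$\langle x(t)\rangle+|u'(t)|\le C_{t_0}d\qquad(0\le t\le\min\{t_0,S\}).\tag{11}$$

Differentiating (6) gives

$$\dot\theta_j'=\frac{\dot m_j}{m_j}\theta_j'+\operatorname{Re}(\alpha_je^{-i\theta_j}u')+E_j,\qquad\dot y_j'=A_jy_j'+\operatorname{Re}(\beta_je^{-i\theta_j}u')+\tilde E_j.\tag{12}$$

By Lemma 2, the remainders satisfy

$$\langle E\rangle\le C\big[\Theta|u'|+\eta\langle y'\rangle+\eta\Theta(X+d)\big],\qquad\langle\tilde E\rangle\le C\big[\Theta(|u'|+\langle y'\rangle)+\eta(X+d)\big].$$

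These bounds include the delayed self-interaction in $w_j$, since $1/N\le\eta^2$.

We first bound $X$. The matrices $e^{A_jt}$ decay uniformly, and $\int_s^t\Theta\le C+\eta(t-s)$. Duhamel's formula and Gronwall's inequality therefore give

$$\sup\langle y'\rangle+\|\langle y'\rangle\|_2\le C(d+U+\delta X).$$

It follows that $\|\langle E\rangle\|_1\le C(d+U+\delta X)$. The phase equation has the solution

$$\theta_j'(t)=m_j(t)\Big\{\theta_j'(0)+\int_0^tm_j^{-1}\big[\operatorname{Re}(\alpha_je^{-i\theta_j}u')+E_j\big]ds\Big\}.\tag{13}$$

By the second inequality of Lemma 1(i), the term containing $u'$ has mean-square size at most $CU$. Absorbing $\delta X$, we obtain

$$X+\|\langle y'\rangle\|_2\le C(d+U).$$

Next we bound $U$. Split each term containing $e^{-ct}$ at $t_0$ and use (11). This gives

$$\|\langle E\rangle\|_1+\|\langle\tilde E\rangle\|_2+\|\Theta\langle x\rangle\|_2\le C_{t_0}d+C(e^{-ct_0}+\delta)U.\tag{14}$$

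Each summand in (5) has derivative

$$e^{i\theta_j}(i\rho_j\theta_j'+\nabla\rho_j\cdot y_j')+O(\Theta x_j).$$

Insert (13) and Duhamel's formula for $y_j'$, and average over $j$. The terms containing $u'$ are exactly $\mathcal Lu'$. The terms containing $\theta_j'(0)$ and $E_j$ have $L^2$ norm at most $C(d+\|\langle E\rangle\|_1)$, by Minkowski's inequality and Lemma 1(i) with $g_j=m_je^{i\psi_j}$. Those containing $y_j'(0)$ and $\tilde E_j$ have norm at most $C(d+\|\langle\tilde E\rangle\|_2)$.

Combining (8), (9) and (14) yields

$$U\le C_{t_0}d+C(e^{-ct_0}+\delta\log N)U.$$

Choose $t_0$ large, and then $N$ large. We conclude that $U+X\le Cd$.

The first group of observables is now controlled by $X$ and the initial history, and the second by $U$ and Cauchy–Schwarz. Directly, $|G'|\le Cd$. Lemma 1(i) gives $\|H'\|_{L^2(0,2T)}\le Cd$, which controls the last observable. Since $d=|\phi'|/\sqrt N$, the claim follows. ∎

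### D. Proof of Theorem 1

We use Gaussian concentration on the torus [16]: an $L$-Lipschitz complex function of independent uniform phases deviates from its mean by more than $x$ with probability at most $4e^{-cx^2/L^2}$.

Fix $S$ and an observable $f$, and define

$$\tilde f=f\cdot\min\{1,(3-\Phi(S)/\eta)_+\}.$$

This function vanishes where $\Phi(S)\ge3\eta$. Where $\Phi(S)<4\eta$, Lemma 3 bounds the local Lipschitz constants of both $f$ and $\Phi(S)$ by $C/\sqrt N$. Since $|f|\le\Phi(S)$, the function $\tilde f$ is $C/\sqrt N$-Lipschitz on the whole torus, with $C$ independent of $M$.

Adding one angle $\alpha$ to all phases rotates the solution. This preserves $\Phi(S)$ and multiplies $f$ by $e^{i\alpha}$ or $e^{2i\alpha}$. Hence $\tilde f$ has mean zero, and

$$\mathbb P(|\tilde f|>\eta/2)\le4N^{-cM^2}.$$

Where $\Phi(S)\le2\eta$, we have $\tilde f=f$, and all velocities and accelerations are bounded. Discretize time with spacing $1/N$, and discretize $\nu\in[-N,N]$ with spacing $N^{-3}$. Larger values of $|\nu|$ contribute $O(1/N)$. This gives a fixed list of at most $N^6$ observables that approximates $\Phi(S)$ within $\eta/2$. Therefore

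$$\mathbb P\big(\eta<\Phi(S)\le2\eta\big)\le4N^{6-cM^2}.\tag{15}$$

At $S=0$, the observables are $C/\sqrt N$-Lipschitz everywhere, so no cutoff is needed. The same bound then holds for $\mathbb P(\Phi(0)>\eta)$.

The function $S\mapsto\Phi(S)$ is continuous, and it is $C$-Lipschitz while it stays below $4\eta$. To pass from at most $\eta$ to more than $2\eta$, it must therefore lie in $(\eta,2\eta]$ at some multiple of $1/N$. Sum (15) over these times and choose $M$ large. Together with (E1) and (E2), this proves $\Phi(T)\le2\eta$ with probability at least $1-N^{-n}$.

On this event, $|V|+|Q|\le4\eta$. Since $r_j-R=q_j-Q$, Lemma 2 gives the bounds on radii, speeds and phases. If $a_L>0$, iterating $R(t)=Q(t)+\frac abR(t-\tau)$ gives $|R|\le2\eta b/a_L$. ∎

### E. Proof of Theorem 2

We work on the event $\Phi(T)\le2\eta$ and use $O_P,o_P$ for orders in probability. Let

$$f(t)=\frac1N\sum_j\rho_je^{i(\omega_jt+\phi_j)}.$$

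In (5), substitute (10) and the relations

$$e^{i\psi_j(t)}=e^{i\psi_j(0)}+i\int_0^te^{i\psi_j}\dot\psi_j\,ds,\qquad\dot y_j=A_jy_j+\operatorname{Re}(\beta_je^{-i\theta_j}u)+O(\Theta^2).$$

The result is

$$V+\mu\int_{t-\tau}^tV=f+\mathcal Lu+e,$$

where $\mathcal L$ is formed with $e^{-i\psi_j}$ in place of $m_j$.

By Lemma 1(i), the contributions of $\psi_j(0)$ and $e_j$ to $e$ have $L^2$ norm $O(\eta+\eta^2T)$. The rest of $e$ is pointwise $O(e^{-ct}+\eta^2)$. We use these bounds for $t\ge t_1:=\log^2N$.

On $[0,t_1]$, we instead estimate $e$ from the equation itself. There $|V|\le2\eta$, $|\mathcal Lu|\le C\eta t_1$ and $\|f\|_2=O_P(\sqrt{t_1/N})$. Altogether, $\|e\|_2=o_P(\sqrt{T/N})$. Since $\|u\|_2\le2\eta\sqrt T$, equations (8) and (9) give

$$\|V-\mathcal D^{-1}f\|_2=o_P(\sqrt{T/N}).$$

Let $\Gamma$ be the Gram matrix in $L^2(0,T)$ of the functions $\rho_j\mathcal D^{-1}e^{i\omega_jt}$. Then

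$$\frac NT\|\mathcal D^{-1}f\|_2^2=\frac1{NT}\sum_{j,k}e^{i(\phi_j-\phi_k)}\Gamma_{jk}.$$

We have $\Gamma_{jj}\le CT$, and (E1) gives $\|\Gamma\|\le CN$. Conditional on frequencies satisfying (E1), the off-diagonal sum has mean zero and variance at most $\|\Gamma\|\operatorname{tr}\Gamma/(NT)^2\le C/T$.

For the diagonal, Plancherel's theorem identifies

$$T^{-1}\big\|(\mathcal D^{-1}-\Delta(i\omega)^{-1})(e^{i\omega t}\mathbf 1_{[0,T]})\big\|_{L^2(0,\infty)}^2$$

with a Fejér mean of $|\Delta(i\nu)^{-1}-\Delta(i\omega)^{-1}|^2$ at $\nu=\omega$. This tends to zero for almost every $\omega$. Hence the bounded variables $\Gamma_{jj}/T$ have means tending to

$$\mathbb E\frac{|1+\mu/(i\omega)|^2}{|\Delta(i\omega)|^2}=\mathbb E|D(i\omega)|^{-2}.$$

Chebyshev's inequality gives the stated convergence. The limit is finite and positive because $1/\Delta$ is a nonzero bounded analytic function, whose boundary values are nonzero almost everywhere. ∎

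### F. Proof of Theorem 3

Here we apply (6) to $(r_j,v_j)$ itself, with input $(0,a\kappa_jR(t-\tau)+O(1/N))$. Initially $y_j=\psi_j=0$. Define

$$f_0(t)=\frac1N\sum_j\frac{e^{i(\omega_jt+\phi_j)}}{|\omega_j|},\qquad I(t)=\sup_{[-\tau,t]}|R|+\int_{-\tau}^t|R|\,ds.$$

While $I$ is small and $t\le\log^2N$, equation (6) gives $|y_j|+|\psi_j|\le C(I+N^{-1}\log^2N)$. Each position therefore equals its free motion plus the linear response (3), up to $O(I^2+N^{-1}\log^2N)$.

By Hoeffding's inequality on a mesh, with probability tending to one, the two averaged kernels in (3) are within $C\sqrt{\log N/N}$ of $\mathbb Ek_\omega$ and $0$ on this time range. Thus

$$R=f_0+a(\mathbb Ek_\omega)*R(\cdot-\tau)+e,\qquad|e|\le C(I^2+N^{-1}\log^2N).$$

Let $Y$ be the causal kernel with transform $a\chi/D$. Since $R=f_0$ on the initial interval,

$$R=R_0+e+Y(\cdot-\tau)*e,\qquad R_0=f_0+Y*f_0(\cdot-\tau).\tag{16}$$

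By (4), $\chi=O(|\lambda|^{-2})$ at infinity in the right half-plane. So $D$ has finitely many zeros with $\operatorname{Re}\lambda\ge\sigma/2$. Among those with real part $\sigma$, let $\lambda_l=\sigma+i\nu_l$ be the ones of largest multiplicity $m$. Shifting the inversion contour gives

$$Y(t)=(1+t)^{m-1}e^{\sigma t}\Big[\sum_lb_le^{i\nu_lt}+O\Big(\frac1{1+t}\Big)\Big].$$

Each $b_l$ is nonzero, since $a\chi(\lambda_l)=e^{\lambda_l\tau}$.

Let $\Lambda$ be the Laplace transform of $f_0(\cdot-\tau)$:

$$\Lambda(\lambda)=\frac1N\sum_j\frac{e^{i(\phi_j-\omega_j\tau)}}{|\omega_j|(\lambda-i\omega_j)}.$$

By the central limit theorem, $\sqrt N\Lambda(\lambda_1)$ converges to a nondegenerate complex Gaussian. Also

$$\mathbb E\int_{-\tau}^\infty e^{-\sigma t}(|f_0|^2+|\dot f_0|^2)\,dt\le C/N.$$

Sobolev's inequality now shows that, for a large fixed $B$, with probability at least $(1+p_0)/2$,

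$$\sqrt N|\Lambda(\lambda_1)|\ge1/B,\qquad\sqrt N|f_0(t)|\le Be^{\sigma t/2}\quad(t\ge-\tau).$$

From now on, constants may depend on $B$. With $x(t)=N^{-1/2}(1+t)^{m-1}e^{\sigma t}$, we obtain

$$R_0(t)=x(t)\Big[\sum_lb_l\sqrt N\Lambda(\lambda_l)e^{i\nu_lt}+O\Big(\frac1{1+t}\Big)\Big].$$

As long as $I=O(x)$, equation (16) and the bound $|Y|*x^2\le Cx^2$ give

$$|R-R_0|\le Cx\,(x+N^{-1/2}\log^2N).$$

A continuity argument preserves $I=O(x)$ until $x$ reaches a sufficiently small constant $x_0$.

Define $t_*$ by $x(t_*+1)=x_0$. Then $t_*\to\infty$ and $t_*+1\le(\log N)/(2\sigma)$. For $0\le s\le1$,

$$R(t_*+s)=x(t_*)\Big[\sum_lB_le^{\lambda_ls}+O(x_0)+o(1)\Big],$$

with $|B_1|$ bounded away from zero. The functions $1$ and $e^{\lambda_ls}$ are linearly independent on $[0,1]$. For small $x_0$, the oscillation of $R$ on $[t_*,t_*+1]$ is therefore at least $cx_0$. The same lower bound holds for $\max|V|$. ∎

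## V. Conclusion

We have shown that one explicit function decides, apart from marginal cases, whether a large heterogeneous swarm with delay holds its diagnostic ring. Under (S), the ring is acquired in a time independent of $N$, and it reveals every acceleration factor to accuracy $O(\sqrt{\log N/N})$ up to time $N^{1-\epsilon}$. An unstable zero destroys it in time $O(\log N)$. The condition $\tau<\pi/\nu_*$ gives a proved design rule in place of the mean-field Hopf curve.

Several questions remain open. We have not treated zeros on the imaginary axis, initial distributions that reach zero angular momentum, or times of order $N$ and beyond. Our constants also do not determine the smallest swarm for which the estimates are accurate. A moving leader and sparse communication are natural next steps.
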